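# The optimal a priori bound for the planar Lane–Emden problem in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every bounded planar Lipschitz domain, the supremum of $\|u\|_\infty^{p-1}$ over all positive solutions of $-\Delta u=u^p$ with zero boundary values is comparable to $e^{p/2}/p$, uniformly for $p>1$. In particular, every solution is smaller than $\sqrt e$ when $p$ is large. No energy bound or topological hypothesis is needed. We also find the optimal bound for the Lane–Emden system, which proves a conjecture of Kamburov and Sirakov.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^2$ is a bounded Lipschitz domain: it is open and connected, and near each boundary point it is the epigraph of a Lipschitz function. We study positive solutions in $C^2(\Omega)\cap C(\overline\Omega)$ of
$$-\Delta u=u^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{E}$$
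and of the system
$$-\Delta u=v^p,\quad -\Delta v=u^q\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega . \tag{S}$$
The energy of a solution of (S) is $E=\int\nabla u\cdot\nabla v=\int v^{p+1}=\int u^{q+1}$. Problem (E) is the case $q=p$, $v=u$.

### Known results

Kamburov and Sirakov [KS1] proved that if $\partial\Omega$ is $C^2$, all solutions of (E) with $p\ge p_0>1$ satisfy $\|u\|_\infty\le C(p_0,\Omega)$.

More is known in smooth domains under the energy hypothesis $pE\le C$. After work on least-energy solutions [RW, AG], it was shown in [DGIP, T] that this hypothesis gives $\|u\|_\infty\to\sqrt e$. Grossi, Ianni, Luo and Yan [GILY] computed the next terms. Battaglia [B] proved the hypothesis in smooth simply connected domains. In multiply connected domains it fails, since there are solutions with arbitrarily many peaks [EMP]. In convex domains the solution is now known to be unique [BCDT].

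For (S) in $C^2$ domains with $p\le q$, Kamburov and Sirakov [KS2] bounded $u$ uniformly, and bounded $v$ when $p$ and $q$ are comparable. They conjectured the general bound $C\log(pq)$ and proved it for $p=1$. They also asked for the optimal relation between $p$ and $q$ that guarantees uniform boundedness.

Guo and Pu [GP, Proposition 2.2] obtained the upper bounds of Theorem 2 below for $C^2$ domains and $p\ge2$, under the hypothesis $pE\le C$. They also prove energy bounds in simply connected $C^2$ domains and identify the role of $(\log q)/p$ in the disk.

### New results

**Theorem 1.** *Let $\mathcal M(p)$ be the supremum of $\|u\|_\infty$ over all solutions of* (E). *There are $c,C>0$, depending only on $\Omega$, such that*
$$c\,\frac{e^{p/2}}p\le \mathcal M(p)^{p-1}\le C\,\frac{e^{p/2}}p\qquad\text{for every }p>1 .$$
*In particular,*
$$\mathcal M(p)=\sqrt e\,\Big(1-\frac{\log p}{p}+O\Big(\frac1p\Big)\Big)\qquad\text{as }p\to\infty,$$
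*and for $p\ge p_*(\Omega)$ every solution satisfies $u<\sqrt e$.*

This replaces the constant in [KS1] by the optimal one, and $C^2$ boundaries by Lipschitz ones. For smooth simply connected domains the asymptotics follow from [B, GILY]. To my knowledge, the sharp upper bound is new in every multiply connected domain, and in general Lipschitz domains even uniform boundedness is new.

**Theorem 2.** *Let $1\le p\le q$ and $pq\ge1+\kappa$, where $\kappa>0$. There are $c,C>0$, depending only on $\Omega$ and $\kappa$, such that every solution of* (S) *satisfies*
$$\|u\|_\infty\le C,\qquad \|v\|_\infty\le C\Big(1+\frac{\log q}p\Big),$$
*and some solution satisfies $\|v\|_\infty\ge c\,(1+\frac{\log q}{p})$.*

This proves the conjecture of [KS2]. It also answers their question: in every Lipschitz domain, the solutions are uniformly bounded exactly when $(\log q)/p$ is bounded.

The proof also extends the energy bounds of [KS1, B].

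**Corollary 3.** *If $\Omega$ is simply connected and $p\ge p_0>1$, every solution of* (E) *satisfies $p\int|\nabla u|^2\le C(p_0,\Omega)$.*

The papers [KS1, KS2] control solutions near the boundary by moving planes and the Kelvin transform. We use instead a Pohozaev identity whose multiplier contracts the hyperbolic metric of $\Omega$. Conformal Pohozaev identities were used in [B] for smooth simply connected domains. The sharp constant comes from a local estimate in the spirit of Brezis–Merle [BM] and of Shafrir's sup+inf inequality [S].

**Notation.** We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $M=\max u$ and $N=\max v$. The Green function of $-\Delta$ is $G$, with $G_x=G(x,\cdot)$ and $Gf=\int G(\cdot,y)f(y)\,dy$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Omega$.

## 2. Preliminaries

Identify $\mathbb R^2$ with $\mathbb C$. There is $\ell_0>0$ such that each $\xi\in\partial\Omega$ is an endpoint of a segment $[\xi,\xi']\subset\mathbb C\setminus\Omega$ of length $\ell_0$. Given $x\in\Omega$, choose $\xi$ nearest to $x$ and set $\phi(z)=(z-\xi)/(z-\xi')$. Then $\psi=\sqrt\phi$ maps $\Omega$ conformally into the right half-plane.

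Put $\tau=|\phi(x)|/|\phi(x)-\phi(y)|$, so that $\tau\le Cd(x)/|x-y|$. Comparison with the half-plane gives
$$2\pi G(x,y)\le\log\Big(1+\frac{2|\psi(x)|}{|\psi(x)-\psi(y)|}\Big)\le\log(1+2\sqrt\tau+4\tau).$$
Together with comparison with disks, this yields
$$\frac1{2\pi}\log\frac{d(x)}{|x-y|}\le G(x,y)\le\min\Big\{\frac1{2\pi}\log\frac{\operatorname{diam}\Omega}{|x-y|},\ \frac1\pi\log\Big(1+C\sqrt{\tfrac{d(x)}{|x-y|}}\Big)\Big\}. \tag{1}$$
Consequently
$$\|G_x\|_r\le Cr\quad(r\ge1),\qquad \|G_x\|_2\le Cd(x)^{1/2},\qquad\|\nabla G_x\|_1\le C. \tag{2}$$
The last bound follows from $\int|\nabla G_x|^2(1+G_x)^{-2}=1$ and Cauchy–Schwarz. Solutions of (S) satisfy $u=G(v^p)$ and $v=G(u^q)$, and belong to $H^1_0(\Omega)$.

Let $g=\rho^2|dx|^2$ be the hyperbolic metric of $\Omega$, that is, its unique complete conformal metric of curvature $-1$. Thus $\Delta\log\rho=\rho^2$. The Schwarz–Pick lemma gives $|\psi'(x)/\psi(x)|\le\rho(x)\le 2/d(x)$. Using also the interior gradient estimate, we obtain
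$$c/d\le\rho\le2/d,\qquad|\nabla\log\rho|\le C/d. \tag{3}$$

For $w=Gf$ with $f\ge0$ bounded, define the truncated potential
$$\tilde w(x)=\int_\Omega\min\{1,G(x,y)\}f(y)\,dy .$$
Write $B^z=B(z,d(z)/4)$, and let $\langle\cdot\rangle_z$ denote the average over $B^z$.

**Lemma 4.** *For $z\in\Omega$ and $r\ge1$,*
$$c\,\tilde w(z)\le\tilde w\le w\ \text{ on }B^z,\qquad\int_{B^z}f\le C\tilde w(z),\qquad\langle w^r\rangle_z^{1/r}\le Cr\,\tilde w(z).$$

*Proof.* Let $x\in B^z$. If $|y-z|\ge d(z)/2$, then $G(z,y)\le C$ by (1), and $G(x,y)$ is comparable to $G(z,y)$ by Harnack's inequality. If $|y-z|<d(z)/2$, then (1) and comparison with $B(z,d(z))$ give
$$c\le G(x,y)\le C+\frac1{2\pi}\log\frac{d(z)}{|x-y|}.$$
Integrate these bounds against $f(y)\,dy$. For the last assertion, use Minkowski's integral inequality. ∎

## 3. A contracting Pohozaev multiplier

**Lemma 5.** *Suppose that, in an open set $U$, $\Omega$ coincides with a Lipschitz epigraph in the direction of the unit vector $\mathbf n$. For each compact $K\subset U$ there is $c>0$ such that $\partial_{\mathbf n}\log\rho\le-c/d$ at all points of $K\cap\Omega$ with $d<c$.*

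*Proof.* Otherwise there are $x_k\in K\cap\Omega$ with $d_k=d(x_k)\to0$ and $\liminf d_k\partial_{\mathbf n}\log\rho(x_k)\ge0$. Along a subsequence, the domains $(\Omega-x_k)/d_k$ converge locally to a Lipschitz epigraph $\Omega_\infty\ni0$ in the direction $\mathbf n$.

By (3) and elliptic estimates, we may assume that $d_k\rho(x_k+d_k\,\cdot)\to\rho_\infty$ in $C^2_{\rm loc}(\Omega_\infty)$. The limit satisfies $\Delta\log\rho_\infty=\rho_\infty^2$ and is comparable to $1/\operatorname{dist}(\cdot,\partial\Omega_\infty)$. So it defines a complete metric, which must be the hyperbolic metric of $\Omega_\infty$.

Translation by $t\mathbf n$, $t>0$, maps $\Omega_\infty$ into itself. By Schwarz–Pick, $\omega=\partial_{\mathbf n}\log\rho_\infty\le0$, and hence $\omega(0)=0$. Since $\Delta\omega=2\rho_\infty^2\omega$, the strong maximum principle gives $\omega\equiv0$. This is impossible, because $\rho_\infty(t\mathbf n)\to0$ as $t\to\infty$. ∎

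**Proposition 6.** *There are a bounded $C^1$ vector field $X$ on $\Omega$ and a continuous $\zeta:\Omega\to[0,1]$, equal to $1$ outside a compact set, such that $|\operatorname{div}X|\le C\zeta^2$ and, for $x\ne y$,*
$$T(x,y):=X(x)\cdot\nabla_xG(x,y)+X(y)\cdot\nabla_yG(x,y)\ge c\,\frac{\zeta(x)^4}{d(x)}\min\{1,G(x,y)\}.$$
*If $\Omega$ is simply connected, one can take $\zeta\equiv1$.*

*Proof.* Let $\nabla^g$ be the Levi-Civita connection of $g$. For a vector field $V$ put
$$\lambda_V=\max_{|\xi|_g=1}g(\nabla^g_\xi V,\xi)=V\cdot\nabla\log\rho+\max_{|\xi|=1}\xi\cdot DV\xi .$$
This quantity is subadditive in $V$. Also, $\operatorname{div}V=\operatorname{div}_gV-2V\cdot\nabla\log\rho$.

*Step 1: an interior field.* Suppose first that $\Omega$ is not simply connected. Its boundary consists of finitely many Jordan curves. Hence $(\Omega,g)$ is the union of a compact convex core and finitely many funnels [Bo, Chapter 2]. (The core is a closed geodesic if $\Omega$ is doubly connected.) In each funnel, $g=ds^2+\cosh^2s\,d\theta^2$, where $s$ is the distance to the core. Set
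$$\sigma=(s-1)_+,\qquad\zeta=\min\{1,\sigma\},\qquad h(s)=\frac{\sigma^3}{1+\sigma^3},\qquad Y=-h(s)\partial_s .$$
The endomorphism $\nabla^gY$ is symmetric, with eigenvalues $-h'$ and $-h\tanh s$. Moreover $|Y|=h/\rho\le Chd$. Using (3), we get
$$|\operatorname{div}Y|\le C\zeta^2,\qquad\lambda_Y\le-c_K\zeta^3\ \text{ on each compact }K\subset\Omega, \tag{4}$$
with $c_K>0$.

If $\Omega$ is simply connected, use geodesic polar coordinates, in which $g=ds^2+\sinh^2s\,d\theta^2$. Take the smooth field $Y=-\tanh s\,\partial_s$. The eigenvalues are now $-\cosh^{-2}s$ and $-1$, so (4) holds with $\zeta\equiv1$.

*Step 2: a boundary field.* Cover $\partial\Omega$ by finitely many open sets $U_j$ as in Lemma 5, with directions $\mathbf n_j$. Choose nonnegative $\chi_j\in C_c^\infty(U_j)$ that vanish on $\{\zeta<1\}$ and have sum $1$ near $\partial\Omega$. Let $Z=\sum\chi_j\mathbf n_j$.

Since $DZ$ is bounded, Lemma 5 gives $\lambda_Z\le-c/d$ outside some compact $K\subset\Omega$. Also $\lambda_Z\le C\zeta^3$ on $K$, and $|\operatorname{div}Z|\le C\zeta^2$ in $\Omega$. For a large constant $A$, the field $X=AY+Z$ therefore satisfies
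$$|\operatorname{div}X|\le C\zeta^2,\qquad\lambda_X\le-c\,\zeta^3/d\quad\text{in }\Omega. \tag{5}$$

*Step 3: the kernel.* Myrberg's formula [Ts, Chapter XI] expresses $G$ as the sum of the Green function of the disk over the covering group. Equivalently,
$$G(x,y)=\sum_\gamma\Gamma(\ell_\gamma),\qquad\Gamma(\ell)=\frac1{2\pi}\log\coth\frac\ell2,$$
where $\gamma$ runs over the geodesics from $x$ to $y$ and $\ell_\gamma$ is the length of $\gamma$. Locally this is a convergent series of positive functions harmonic in each variable, so it may be differentiated termwise.

Parametrize $\gamma$ by arclength, and move its endpoints with velocities $X(x)$ and $X(y)$. By the first variation formula and (5), the derivative of $\ell_\gamma$ is
$$\big[g(X,\dot\gamma)\big]_0^{\ell_\gamma}=\int_\gamma g(\nabla^g_{\dot\gamma}X,\dot\gamma)\le-c\int_\gamma\frac{\zeta^3}d\le-c\,\frac{\zeta(x)^4}{d(x)}\min\{1,\ell_\gamma\}.$$
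In the last step we kept only the initial arc of length $\min\{\ell_\gamma,\zeta(x)/2\}$. On that arc $\zeta\ge\zeta(x)/2$ and $d\le Cd(x)$, because $\zeta$ is $1$-Lipschitz and $\log d$ is $C$-Lipschitz with respect to $g$.

Finally,
$$-\Gamma'(\ell)\min\{1,\ell\}=\frac{\min\{1,\ell\}}{2\pi\sinh\ell}\ge c\min\{1,\Gamma(\ell)\}.$$
Sum over $\gamma$ and use $\sum\min\{1,a_\gamma\}\ge\min\{1,\sum a_\gamma\}$. ∎

Now let $(u,v)$ solve (S) with $1\le p\le q$. By (2), Fubini's theorem applies and gives
$$\iint T(x,y)v^p(x)u^q(y)\,dx\,dy=\int X\cdot(v^p\nabla v+u^q\nabla u)=-\int\operatorname{div}X\,\Big(\frac{v^{p+1}}{p+1}+\frac{u^{q+1}}{q+1}\Big).$$
The integration by parts is valid because $v^{p+1},u^{q+1}\in H^1_0$ and both $X$ and $\operatorname{div}X$ are bounded. Proposition 6 now yields our basic inequality:
$$\int_\Omega\frac{\zeta^4}d\,\tilde v\,v^p\le\frac Cp\int_\Omega\zeta^2\,(v^{p+1}+u^{q+1}). \tag{6}$$

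## 4. The upper bounds in Theorem 2

Let $1\le p\le q$ and $pq>1$, and put $\alpha=2(p+q+2)/(pq-1)$.

**Lemma 7.** *Every solution of* (S) *satisfies $E\le(Cp)^{4+\alpha}$ and $u\le(Cp)^{6+\alpha}d^{1/2}$.*

*Proof.* Hölder's inequality gives $\langle v^{p+1}\rangle_z\le\langle v^p\rangle_z^{1-1/p}\langle v^{2p}\rangle_z^{1/p}$. By Lemma 4, $\langle v^{2p}\rangle_z^{1/p}\le Cp^2\tilde v(z)^2$ and $\langle v^p\rangle_z^{1/p}\ge c\tilde v(z)$. Hence
$$\int_{B^z}v^{p+1}\le Cp^2\,\tilde v(z)\int_{B^z}v^p\le Cp^2\int_{B^z}\tilde v\,v^p. \tag{7}$$
Cover $\Omega$ by balls $B^z$ with bounded overlap. Those that meet $\{\zeta<1\}$ lie in a fixed compact set. On the others, divide (7) by $d(z)$, sum, and apply (6). This gives
$$\int_\Omega\frac{v^{p+1}}d\le CpE. \tag{8}$$
So at least half of $E=\int v^{p+1}$ comes from the set $\{d\ge c/p\}$. This set meets at most $Cp^2$ balls of the cover, and each of them has $d(z)\ge c'/p$.

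On such a ball, Lemma 4 gives $u\ge a:=c\tilde u(z)$ and $v\ge b:=c\tilde v(z)$. Its second assertion then gives
$$a\ge(Cp)^{-2}b^p,\qquad b\ge(Cp)^{-2}a^q .$$
Therefore $ab\le(Cp)^\alpha$. By (7) and Lemma 4, $\int_{B^z}v^{p+1}\le Cp^2ab$. Summing over these balls proves the bound on $E$.

Next, (1) implies $G(x,y)d(y)^{1/2}\le Cd(x)^{1/2}(1+G(x,y))$, as one sees by treating $|x-y|\le d(x)$ and $|x-y|>d(x)$ separately. Also $d^{p/(p+1)}\le Cd^{1/2}$. By Hölder's inequality, (2) and (8),
$$u(x)\le\big\|G_x\,d^{\frac p{p+1}}\big\|_{p+1}\Big(\int\frac{v^{p+1}}d\Big)^{\frac p{p+1}}\le Cp\,d(x)^{1/2}(Cp)^{5+\alpha}.\qquad∎$$

For the rest of this section, $pq\ge1+\kappa$ and constants may depend on $\kappa$. Then $\alpha\le C/p$, so Lemma 7 gives
$$E\le Cp^4,\qquad u\le\tfrac12\ \text{ on }\{d\le\delta\},\qquad\text{where }\delta=cp^{-12}. \tag{9}$$
We take $\delta<\min\{1,\max d\}$. Put $M_1=\max\{M,1\}$ and $N_1=\max\{N,1\}$.

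*Estimate of $M$* (compare [KS2]). Suppose $M>1$. By (9), a maximum point of $u$ has $d>\delta$. The circular means of $u$ about this point satisfy
$$\bar u(r)\ge M-\tfrac14N^pr^2\ge M\big(1-\tfrac1{4q}\big)\qquad\text{for }r\le r_1:=\delta(qN_1^p)^{-1/2}.$$
Jensen's inequality gives $E\ge cr_1^2M^{q+1}$. Hence, whether or not $M>1$,
$$q\log M_1\le\log q+p\log N_1+Cp. \tag{10}$$

*Estimate of $N$.* In $\{d<\delta\}$ we have $-\Delta v\le1$. By the maximum principle, there is $x_1$ with $d(x_1)\ge\delta$ and $v(x_1)\ge N-C$. Let $V(t)$ be the mean of $v$ on $\partial B(x_1,\delta e^{-t})$. Since $v$ is superharmonic, $V$ is nonnegative, nondecreasing and concave on $[0,\infty)$.

Put $L=p+\frac q2\log M_1$. Then
$$V(L)\ge v(x_1)-\tfrac14M^q\delta^2e^{-2L}\ge N-C.$$
Thus $V(t)\ge(N-C)_+\,p/L$ for all $t\ge p$, and Jensen's inequality gives
$$E\ge\pi\delta^2e^{-2p}\big((N-C)_+\,p/L\big)^{p+1}.$$
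Taking $(p+1)$-th roots and using (9) and (10), we obtain
$$N_1\le C\,\frac Lp\le C\Big(1+\frac{\log q}p+\log N_1\Big).$$
Absorbing the last term gives $N_1\le C(1+\frac{\log q}p)$. Then (10) and $p\le q$ give $M\le C$. This proves the upper bounds in Theorem 2.

We shall also need the lower bounds
$$M\ge c,\qquad N\ge c,\qquad\int_\Omega u^q\ge c/p. \tag{11}$$
The first two follow from $M\le CN^p$ and $N\le CM^q$. The third follows from the first, because (2) gives $M\le Cp\|v\|_{p+1}^p$ and $\|v\|_{p+1}\le Cp\int u^q$.

## 5. A sharp local estimate

In this section all constants are absolute, and $B_t=B(0,t)$. We consider classical solutions of
$$-\Delta w=f:=\Big(1+\frac wp\Big)^p,\qquad-p<w\le0=w(0)\qquad\text{in }B_R, \tag{12}$$
and set $m(t)=\frac1{2\pi}\int_{B_t}f$. Note that $0<f\le e^w\le1$. The inhomogeneous Harnack inequality gives
$$|w|\le Ct^2\ \text{ in }B_t\qquad\text{if }2t\le R. \tag{13}$$

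**Lemma 8.** *There are $r_0,p_1,R_1$ such that, if $p\ge p_1$ and $R\ge R_1$, then $m(r_0)\ge3.9$. If moreover $m(R)\le4.5$, then*
$$|m(\sqrt R)-4|\le C\big(p^{-1}+R^{-1/2}\big).$$

*Proof.* If the first assertion fails, then for each $k$ there is a solution with $p,R\ge k$ and $m(k)<3.9$. By (13), a subsequence converges locally to a solution of $-\Delta U=e^U$ in $\mathbb R^2$ with $\int e^U\le7.8\pi$. But every entire solution of finite mass has mass $8\pi$ [CL], a contradiction.

Now assume $m(R)\le4.5$ and put $r=\sqrt R$. Enlarging $R_1$, we may assume $r\ge\max\{4,2r_0\}$. Write $w=W+H$, where
$$W(x)=\frac1{2\pi}\int_{B_R}\log\frac{|y|}{|x-y|}\,f(y)\,dy .$$
Then $H$ is harmonic and $H(0)=0$. Since $f\le1$ and $\int f\le9\pi$, we have $\int\log(1+|x-y|^{-1})f(y)\,dy\le C$ for every $x$.

The inequality $|x-y|/|y|\le(1+R)(1+|y|^{-1})$ now gives $H\le-W\le C\log R$ in $B_R$. By Harnack's inequality and the gradient estimate, $|\nabla H|\le CR^{-1}\log R\le C/r$ in $B_{R/2}$. Hence $|H|\le C$ in $B_{2r}$.

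Let $|x|\ge2r_0$. For $|y|\le r_0$ we have $|y|/|x-y|\le2r_0/|x|$. For all other $y$ we have $|y|/|x-y|\le(1+|x|)(1+|x-y|^{-1})$. Thus $W(x)\le C-(3.9-0.6)\log|x|$, and so
$$f\le e^w\le C(1+|x|)^{-3.3}\qquad\text{in }B_{2r}. \tag{14}$$

We compute $P=\int_{B_r}f\,x\cdot\nabla w\,dx$ in two ways.

First, $f\nabla w=\nabla F$ with $F=\frac{p+w}{p+1}f$, and $0\le f-F\le(1+|w|)e^w/p\le Ce^{3w/4}/p$. By (14),
$$P=r\int_{\partial B_r}F-2\int_{B_r}F=-4\pi m(r)+O(p^{-1}+r^{-1}).$$

Second, for $x\in B_r$,
$$\nabla w(x)=-\frac1{2\pi}\int_{B_r}\frac{x-y}{|x-y|^2}f(y)\,dy+O(r^{-1}).$$
Here we used the bound on $\nabla H$, estimate (14) on $B_{2r}\setminus B_r$, and the mass bound on $B_R\setminus B_{2r}$. By (14), $\int_{B_r}|x|f\le C$. Symmetrizing the double integral in $x$ and $y$ therefore gives
$$P=-\pi m(r)^2+O(r^{-1}).$$
Compare the two expressions and use $m(r)\ge3.9$. ∎

**Proposition 9.** *If $p$ is large enough and* (12) *has a solution, then $\log R\le p/4+C$.*

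*Proof.* We may assume $R>R_1$. For $R_1\le t<R$ we have $m(t)\ge4-C/p-Ct^{-1/2}$. Indeed, either $m(t)>4.5$, or Lemma 8 applies in $B_t$ and $m(t)\ge m(\sqrt t)$. The circular means of $w$ satisfy $\bar w'(t)=-m(t)/t$ and $-p<\bar w\le0$. Hence
$$p\ge\int_{R_1}^R\frac{m(t)}t\,dt\ge\Big(4-\frac Cp\Big)\log R-C.\qquad∎$$

## 6. Proof of Theorem 1 and Corollary 3

Let $u$ solve (E). We apply the preceding sections with $q=p$ and $v=u$, so that $\alpha=4/(p-1)$. A least-energy solution exists for every $p>1$.

If $p$ ranges in a bounded interval $(1,p_2]$, Lemma 7 gives $M^{p-1}\le C(p_2,\Omega)$, while $M\le CM^p$ gives $M^{p-1}\ge c$. Lemma 7 also gives Corollary 3 for $p_0\le p\le p_2$. So we may assume that $p$ is large, depending only on $\Omega$. By Section 4, $M\le C$.

**Step 1: mass near the boundary.** Let $\mu=u^p\mathbf 1_{\{u\ge1/2\}}\,dx$. We claim that
$$\int_\Omega\frac{\zeta^4}d\,d\mu\le\frac Cp. \tag{15}$$

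For $A\ge1$ we have $G\le Ap\min\{1,G\}+(G-Ap)_+$. By (1), $\int(G_x-Ap)_+\le Ce^{-4\pi Ap}$. Since $u^p\le C^p$, a large fixed $A$ gives $u\le Ap\,\tilde u+\frac14$. Therefore
$$\tilde u\ge c/p\quad\text{on }\{u\ge\tfrac12\}. \tag{16}$$
Put $I=\int\zeta^4d^{-1}\tilde u\,d\mu$. By (6),
$$I\le\frac{C_1}p\int\zeta^2\,d\mu+C2^{-p}.$$
Choose $\delta_0$, depending only on $\Omega$, such that $\zeta=1$ on $\{d<\delta_0\}$. By (16), $\mu(\{d<\delta_0\})\le C\delta_0pI$. If $\delta_0$ is small enough, the contribution of this set is absorbed into the left side.

Let $K=\{d\ge\delta_0\}$. Since $G\ge c$ on $K\times K$, we have $\tilde u\ge c\mu(K)$ on $K$. Hence
$$\Big(\int_K\zeta^2\,d\mu\Big)^2\le\mu(K)\int_K\zeta^4\,d\mu\le CI.$$
Thus $I\le Cp^{-1}\sqrt I+C2^{-p}$, so $I\le Cp^{-2}$. With (16), this proves (15).

If $\Omega$ is simply connected, then $\zeta\equiv1$, and (15) gives $E\le M\mu(\Omega)+C2^{-p}\le C/p$. This proves Corollary 3.

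**Step 2: the upper bound.** Since $3/2<\sqrt e$, we may assume $M\ge3/2$. Let $u(x_0)=M$, and set
$$\varepsilon=(pM^{p-1})^{-1/2},\qquad w(x)=p\Big(\frac{u(x_0+\varepsilon x)}M-1\Big),\qquad R=\frac{d(x_0)}\varepsilon .$$
Then $w$ solves (12). By (9), $d(x_0)\ge cp^{-12}$, so $R\ge e^{cp}$.

By (13), $u\ge M(1-C/p)$ on $B(x_0,\varepsilon)$. Hence $\mu(B(x_0,\varepsilon))\ge c\varepsilon^2M^p\ge c/p$. If $d(x_0)<\delta_0/2$, then $\zeta=1$ and $d\le2d(x_0)$ on this ball. So (15) gives, in all cases,
$$d(x_0)\ge c. \tag{17}$$
Proposition 9 now yields
$$pM^{p-1}=R^2/d(x_0)^2\le Ce^{p/2}.$$

**Step 3: the lower bound.** Let $u$ be a least-energy solution, so that
$$E^{\frac{p-1}{p+1}}=\min_{\varphi\in H^1_0\setminus\{0\}}\frac{\|\nabla\varphi\|_2^2}{\|\varphi\|_{p+1}^2}.$$
As in [RW], test with $\varphi=\min\{p/4,\log_+(d(z)/|x-z|)\}$ for a fixed $z\in\Omega$. This gives $pE\le8\pi e+o(1)$ as $p\to\infty$.

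Moser's inequality [Mo] states that $\int e^{4\pi u^2/E}\le C$. Hence, for fixed $t<\sqrt e$ and large $p$,
$$\int_{\{u\le t\}}u^p\le C\max_{0\le s\le t}s^pe^{-4\pi s^2/E}\le e^{-c_tp}, \tag{18}$$
with $c_t>0$, because $se^{-s^2/(2e)}<1$ for $0\le s<\sqrt e$.

Comparing (18) with (11) shows that $\liminf M\ge\sqrt e$. So Step 2 applies, and $M\to\sqrt e$. Also $\int u^p\le E/t+e^{-c_tp}$ for each $t<\sqrt e$. Define $w$ and $f$ as above, now on the whole rescaled domain. The total mass satisfies
$$m_\infty:=\frac1{2\pi}\int f=\frac p{2\pi M}\int_\Omega u^p\le4+o(1).$$
Lemma 8 therefore gives $m(\sqrt R)\le4+C/p$.

By Green's formula, (1) and (17),
$$p+w(x)\le\frac1{2\pi}\int\log\frac{CR}{|x-y|}\,f(y)\,dy. \tag{19}$$
Let $|x|\ge\sqrt R$. Using $m(r_0)\ge3.9$, $m_\infty\le4.5$, $f\le1$ and Proposition 9, we get
$$p+w(x)\le4.5\log R-3.9\log\sqrt R+C\le\tfrac23p .$$
So $u\le\frac23M<\frac32$ outside $B(x_0,\varepsilon\sqrt R)$. By (18), $m_\infty-m(\sqrt R)$ is exponentially small in $p$. Hence $m_\infty\le4+C/p$.

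Finally, (19) at $x=0$ gives $p\le(4+C/p)\log R+C$. Thus $\log R\ge p/4-C$, and
$$pM^{p-1}=R^2/d(x_0)^2\ge ce^{p/2}.$$
This proves Theorem 1. ∎

## 7. The lower bound in Theorem 2

In this section constants may depend on $\kappa$. Put $r=p+1$ and $s=(q+1)/q$.

The operator $G:L^s\to L^r$ is compact, since it factors through $H^1_0$. Its norm $\Lambda$ is attained at some $f\ge0$ with $\|f\|_s=1$, and $G\big((Gf)^p\big)=\Lambda^rf^{1/q}$. Choose $t>0$ with $t^{p-1/q}=\Lambda^{-r}$. By (2) and elliptic regularity, $u=(tf)^{1/q}$ and $v=tGf$ form a positive classical solution of (S). It satisfies $\|v\|_r=\Lambda\|u^q\|_s$.

By (11), $N\ge c$. So it suffices to show that $N\ge c(\log q)/p$ when $\log q\ge Ap$, where $A$ is a large constant. Each factor $C^p$ below is then at most $q^{1/100}$.

Let $S=\sup_x\|G_x\|_r$. By (1) and (2), $cp\le S\le Cp$. For measurable $F\subset\Omega$, Cauchy–Schwarz gives
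$$\int_FG_x^r\le\|G_x\|_{2p}^p\,\|G_x\|_{L^2(F)}\le C^pS^r\|G_x\|_{L^2(F)}. \tag{20}$$
Taking $F=\Omega$ and using (2), we find that
$$\|G_x\|_r^r\ge\tfrac12S^r\quad\Longrightarrow\quad d(x)\ge q^{-1/10}. \tag{21}$$

Choose $x_*$ with $\|G_{x_*}\|_r^r\ge(1-1/q)S^r$. By (21), $B=B(x_*,1/q)$ lies in $\Omega$. The potential of $|B|^{-1}\mathbf 1_B$ equals $G_{x_*}$ outside $B$. Testing with this function and using (20) with $F=B$ gives
$$\Lambda^r\ge S^r\big(1-C^pq^{-1}\log q\big)\,|B|^{r/(q+1)}.$$
Let $b=\int u^q$, and let $\nu$ be the probability measure $b^{-1}u^q\,dx$. Since $b\le|\Omega|^{1/(q+1)}\|u^q\|_s$, convexity gives, for large $A$,
$$\iint\Big\|\frac{G_x+G_y}2\Big\|_r^r\,d\nu(x)\,d\nu(y)\ge\|v/b\|_r^r\ge\Lambda^r|\Omega|^{-r/(q+1)}\ge S^r(1-q^{-1/2}).$$
The integrand is at most $S^r$. It is therefore at least $S^r(1-2q^{-1/2})$ on a set $Q$ of pairs $x\ne y$ with $(\nu\otimes\nu)(Q)\ge\frac12$.

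Let $(x,y)\in Q$. Since $r\ge2$, Clarkson's inequality gives
$$\Big\|\frac{G_x+G_y}2\Big\|_r^r+\Big\|\frac{G_x-G_y}2\Big\|_r^r\le\frac{\|G_x\|_r^r+\|G_y\|_r^r}2 .$$
Hence $\|G_x\|_r^r\ge\frac12S^r$, so $d(x)\ge q^{-1/10}$ by (21). It also follows that
$$\|G_x-G_y\|_r^r\le C^pS^rq^{-1/2}.$$

Put $\varrho=\min\{d(x),|x-y|\}$. For $\tau>0$, the mean of $G_x-G_y$ on $\partial B(x,\varrho e^{-\tau})$ equals $(\tau-\tau_0)/2\pi$ for some $\tau_0\in\mathbb R$. We have $|\tau-\tau_0|\ge p$ on at least half of $[0,4p]$. By Jensen's inequality,
$$\|G_x-G_y\|_r^r\ge2\pi\varrho^2\int_0^{4p}\Big|\frac{\tau-\tau_0}{2\pi}\Big|^re^{-2\tau}\,d\tau\ge C^{-p}S^r\varrho^2 .$$
Thus $\varrho\le q^{-1/5}<d(x)$, which forces $|x-y|\le q^{-1/5}$. By (1), $G(x,y)\ge(\log q)/(20\pi)$ on $Q$. Using (11), we conclude that
$$N\ge\int v\,d\nu=b\iint G\,d\nu\,d\nu\ge c\,\frac{\log q}p .$$
This completes the proof of Theorem 2. ∎
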